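\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}

\title{An elementary proof of unobstructedness for nodal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof that a nodal surface of degree $d$ in $\Ps^3$ has a smooth deformation space of the expected dimension when $d\leq 7$ or when there are fewer than $4d-4$ nodes. We also recover Kloosterman's description of the case of $4d-4$ nodes.

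The earlier proofs for $d\leq 7$ rely on Hodge theory or on Alexander polynomials. We use instead that a prime $p=2m+1$ divides $(3m)!/(m!)^3$ exactly once.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Klo} Kloosterman studied the deformations of a complex nodal surface in $\Ps^3$ which keep all of its nodes. Each node is expected to lower the dimension of the deformation space by one. His main result gives a range in which this is true.

\begin{theorem}\label{thmMain}
Let $X\subset\Ps^3$ be a surface of degree $d$ with $s$ nodes and no other singularities. Assume that $d\leq 7$ or that $s\leq 4d-5$. Then $X$ has a smooth deformation space of the expected dimension.
\end{theorem}

He also settled the first case outside this range.

\begin{theorem}\label{thmBorder}
Let $X\subset \Ps^3$ be a surface of degree $d\geq 8$ with $4d-4$ nodes and no other singularities. The tangent space to its deformation space is larger than expected precisely when the set of nodes is a complete intersection of type $(1,4,d-1)$.
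\end{theorem}

The purpose of this note is to prove both theorems by elementary means. As usual, one has to decide whether the nodes impose independent conditions on forms of degree $d$.

The difficult case is $d\leq 7$, where nothing is assumed about $s$. It is due to Dimca \cite{Dim}, who proved that the nodes are always independent in degree $\lfloor 3d/2\rfloor-3$. He used the mixed Hodge structure and the pole order spectral sequence of the Milnor fiber; see also \cite{DS}. Kloosterman reproved this bound by a base change, together with a formula for the Alexander polynomial of a nodal hypersurface and a divisibility theorem for Alexander polynomials. Bounds of the same kind follow from the vanishing theorems for Hodge ideals \cite{MP,MPQ}, which rest on mixed Hodge modules.

We prove Dimca's bound by writing down the interpolating polynomials modulo a large prime $p$. Let $f$ be an affine equation of $X$, and let $h$ be a polynomial, of any degree, which separates one node from the others. In
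\[ h\cdot f^{(p-3)/2}\cdot\frac{f(x_1,x_2,x_3)^p-f(x_1^p,x_2^p,x_3^p)}{p} \]
keep the terms all of whose exponents are $-1$ modulo $p$, and write their sum as $(x_1x_2x_3)^{p-1}g(x_1^p,x_2^p,x_3^p)$. Then $\deg g\leq 3d/2-3$, and modulo $p$ the polynomial $g$ still separates that node from the others. No cohomology or topology is involved.

The idea of replacing Hodge theory by a lift of Frobenius modulo $p^2$ is that of Deligne and Illusie \cite{DI}. The extraction of $g$ is the Cartier operator, used as in Fedder's criterion \cite{Fed}. Similar products of a power of $f$ with $(f^p-f(x^p))/p$ occur in work on liftability \cite{Zda,Lan} and on quasi-$F$-splitting \cite{KTY}. We need no result from these papers, and we are not aware of an earlier application of these ideas to the position of nodes.

The bound $s<4d-4$ is a special case of a theorem on the total Tjurina number, due to Shustin and Tyomkin \cite{ST} and to du Plessis and Wall \cite{dPW}. For this bound and for Theorem~\ref{thmBorder} we follow Kloosterman's plan of estimating a Hilbert function degree by degree. We show that his auxiliary Gorenstein algebra is unnecessary, and we replace the theorems of Macaulay and Gotzmann by two paragraphs of linear algebra.

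\section{Preliminaries}
Put $S=\C[x_0,\dots,x_3]$ and $R=\C[x_1,x_2,x_3]$. Let $\Sigma=\{P_1,\dots,P_s\}\subset\Ps^3$ be a finite set with ideal $I\subset S$, and let $h_I(k)=\dim (S/I)_k$. We always choose coordinates such that $\Sigma$ lies in the chart $\C^3=\{x_0=1\}$. The \emph{defect} of $\Sigma$ in degree $k$ is $\delta_k=s-h_I(k)$. It is positive if and only if there are $c_1,\dots,c_s\in\C$, not all zero, such that
\begin{equation}\label{eqnRel}
\sum_{i=1}^s c_i\,g(P_i)=0\quad\mbox{for every monomial $g\in R$ of degree at most $k$.}
\end{equation}
Write $S/(I,x_0)=R/J$ and $b_j=\dim (R/J)_j$. Since $x_0$ is not a zero divisor on $S/I$, we have
\begin{equation}\label{eqnSum}
h_I(k)=\sum_{j\leq k}b_j,\qquad s=\sum_{j}b_j,\qquad \delta_k=\sum_{j>k}b_j.
\end{equation}

The following standard lemma (a weak form of \cite{Cas}) allows us to pass from $\C$ to the $p$-adic integers $\Z_p$.

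\begin{lemma}\label{lemSpec}
A finitely generated subring $A\subset\C$ has a ring homomorphism to $\Z_p$ for infinitely many primes $p$.
\end{lemma}
\begin{proof}
By the Nullstellensatz, the quotient of $A\otimes\Q$ by a maximal ideal is a number field $\Q(\theta)$. Take $\theta$ integral, with minimal polynomial $\mu$. The image of $A$ lies in $\Z[\theta,1/r]$ for some integer $r>0$. Like every nonconstant integer polynomial, $\mu$ has a root modulo infinitely many primes $p$. If $p$ divides neither $r$ nor the discriminant of $\mu$, then Hensel's lemma lifts this root to $\Z_p$, and we send $\theta$ to the lift.
\end{proof}

We come to the main step. Write $x=(x_1,x_2,x_3)$ and $x^p=(x_1^p,x_2^p,x_3^p)$. Call $P\in\Z_p^3$ a \emph{standard node} of $f\in\Z_p[x]$ if for some $M\in\GL_3(\Z_p)$ we have
\begin{equation}\label{eqnNode}
f(P+Mv)=v_1^2+v_2^2+v_3^2+\mbox{terms of higher degree in $v$}.
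\end{equation}

\begin{proposition}\label{prpFrob}
Let $p$ be an odd prime and $d\geq 2$. Let $f,h\in\Z_p[x]$ have degree at most $d$ and $e$ respectively. Then there is a $g\in\F_p[x]$ with
\[ \deg g\leq \frac{3d}{2}-3+\frac{e}{p} \]
such that, for every standard node $P$ of $f$, we have $g(P)=0$ in $\F_p$ if and only if $h(P)\equiv 0\bmod p$.
\end{proposition}
\begin{proof}
Write $p=2m+1$. Since $f^p\equiv f(x^p)\bmod p$, the polynomial
\[ G=f^{m-1}\,\frac{f^p-f(x^p)}{p}=\frac{f^{3m}-f^{m-1}f(x^p)}{p} \]
lies in $\Z_p[x]$. Its degree is at most $3md$. Sorting monomials by their exponents modulo $p$, write
\begin{equation}\label{eqnSort}
hG\equiv\sum_{0\leq\alpha_1,\alpha_2,\alpha_3\leq 2m}x^\alpha g_\alpha(x^p) \mod p,\qquad g_\alpha\in\F_p[x].
\end{equation}
Let $\tau=(2m,2m,2m)$ and $g=g_\tau$. Then $6m+p\deg g\leq e+3md$. As $m<p/2$, this gives the bound on $\deg g$.

Let $P=(a_1,a_2,a_3)$ be a standard node, and use the coordinates $v=M^{-1}(x-P)$. Modulo $p$ we have $v^p\equiv M^{-1}(x^p-P)$, and so
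\[ \fa:=(p,v_1^p,v_2^p,v_3^p)=(p,\,x_1^p-a_1,\,x_2^p-a_2,\,x_3^p-a_3)\subset\Z_p[x].\]
From $f\in(x_1-a_1,x_2-a_2,x_3-a_3)^2$ we get $f(x^p)\in\fa^2\subset(p^2,v_1^p,v_2^p,v_3^p)$. On the other hand, $hf^{3m}$ equals $h(P)(v_1^2+v_2^2+v_3^2)^{3m}$ plus terms of degree greater than $6m$ in $v$. The only monomial of degree at least $6m$ outside $(v_1^p,v_2^p,v_3^p)$ is $v^\tau$. Hence
\[ p\,hG\equiv \frac{(3m)!}{(m!)^3}\,h(P)\,v^\tau \mod (p^2,v_1^p,v_2^p,v_3^p).\]
Since $m<p\leq 3m<2p$, the multinomial coefficient equals $p\varepsilon$ for a unit $\varepsilon\in\Z_p$. We may cancel $p$ in the free $\Z_p$-module $\Z_p[v]/(v_1^p,v_2^p,v_3^p)$. Comparing with (\ref{eqnSort}) we find
\[ \sum_\alpha g_\alpha(P)\,x^\alpha\equiv hG\equiv\varepsilon\,h(P)\,v^\tau \mod \fa.\]

The $x^\alpha$ with $0\leq\alpha_i\leq 2m$ form an $\F_p$-basis of $\Z_p[x]/\fa$, and so do the $v^\alpha$. In either basis the elements with $\alpha\neq\tau$ span the same hyperplane, namely the image of the polynomials of degree less than $6m$. The left hand side lies in this hyperplane if and only if $g(P)=0$. The right hand side does so if and only if $h(P)\equiv 0\bmod p$.
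\end{proof}

For $d\geq 8$ we need one more lemma.

\begin{lemma}\label{lemGrowth}
Let $J\subset R$ be a homogeneous ideal, $B=R/J$ and $b_i=\dim B_i$. Suppose that $b_j\leq j$ for some $j\geq 1$, and let $i\geq j$. Then $b_{i+1}\leq b_i$. If $b_{i+1}=b_i>0$, then the forms in $J_{i+1}$ have a common zero in $\Ps^2$.
\end{lemma}
\begin{proof}
We may assume that $B_j\neq 0$. For $0\leq k\leq j$ let $r_k$ be the dimension of $\ell_1\cdots\ell_kB_{j-k}$ for general linear forms $\ell_1,\dots,\ell_k$. Then $j\geq r_0\geq\dots\geq r_j\geq 1$, so $r_k=r_{k+1}$ for some $k<j$. For general $\ell,\ell_1,\dots,\ell_k$ this means that
\[ \ell_1\cdots\ell_kB_{j-k}=\ell_1\cdots\ell_k\ell B_{j-k-1}\subset\ell B_{j-1}.\]
Fix a general $\ell$ and vary the other forms. The spaces on the left span $B_j$, so $B_j=\ell B_{j-1}$. Therefore $B_i=\ell B_{i-1}$ and $B_{i+1}=\ell B_i$. In particular $b_{i+1}\leq b_i$.

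Suppose that $b_{i+1}=b_i>0$. Then $\ell\colon B_i\to B_{i+1}$ is bijective, so each $y\in R_1$ defines an endomorphism $T_y=\ell^{-1}y$ of $B_i$. For $a\in B_{i-1}$ we have $T_y(\ell a)=ya$, and hence $\ell\, T_zT_y(\ell a)=zya$. Thus the $T_y$ commute, and their transposes have a common eigenvector $\varphi\in B_i^*$. The eigenvalue is linear in $y$, so $\varphi\circ T_y=y(q)\varphi$ for some $q\in\C^3$, with $\ell(q)=1$. If $y(q)=0$ then $yB_i\subset\ell\ker\varphi$. So the forms of degree $i+1$ vanishing at $q$ map into the proper subspace $\ell\ker\varphi$ of $B_{i+1}$. These forms make up a hyperplane of $R_{i+1}$, which must therefore contain $J_{i+1}$.
\end{proof}

\begin{remark}
This is the special case of the theorems of Macaulay and Gotzmann which is quoted in \cite{Klo}. The equality $B_j=\ell B_{j-1}$ is an instance of Green's restriction theorem \cite{Gre}. The use of commuting operators is familiar from flat extension theorems, see for example \cite{LM}.
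\end{remark}

\section{Deformations which keep the nodes}\label{secDef}
We recall the well-known relation between deformations and the defect; see \cite{GK} or \cite[Section 2]{GG}. Let $X$ be a nodal surface of degree $d$, with nodes $P_1,\dots,P_s\in\C^3$ and affine equation $f\in R$. The nearby surfaces are given by $f+u$, where $u$ is a small polynomial of degree at most $d$.

Near $P_i$ the function $f+u$ has a unique critical point, which depends holomorphically on $u$. Let $t_i(u)$ be the critical value. By the Morse lemma with parameters, $f+u=v_1^2+v_2^2+v_3^2+t_i(u)$ in suitable local coordinates. Up to scaling the equation, the \emph{deformation space} of $X$ is therefore the germ, possibly nonreduced, defined by
\[ t_1(u)=\dots=t_s(u)=0.\]
Its expected codimension is $s$. Since $P_i$ is a critical point of $f$, the differential of $t_i$ at $0$ is $u\mapsto u(P_i)$. Hence the tangent space has codimension $s-\delta_d$. If $\delta_d=0$, then the deformation space is smooth of codimension $s$ by the implicit function theorem.

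\begin{remark}
One may also deform $X$ as an abstract surface, as in \cite{BW}. The theorems then hold for the same reason. Indeed, $t=(t_1,\dots,t_s)$ factors through the base $D$ of the semiuniversal deformation of $X$, and the abstract deformation space is the fiber of $D\to\C^s$ over $0$. For $d\neq 4$ we have $H^1(T_{\Ps^3}|_X)=0$, so the space of equations is smooth over $D$. Then $D$ is smooth, and the differential of $D\to\C^s$ has corank $\delta_d$. For $d=4$ the germ $D$ is smooth because $\Ext^2(\Omega_X,\mathcal{O}_X)\subset H^2(T_{\Ps^3}|_X)=0$, and $D\to\C^s$ is a submersion whenever $t$ is one.
\end{remark}

\section{Proofs of the theorems}
Let $X\subset\Ps^3$ be a nodal surface of degree $d\geq 2$, with affine equation $f$. We apply the notation of Section~2 to its set of nodes $\Sigma=\{P_1,\dots,P_s\}$. We start with Dimca's bound \cite[Corollary 1.3]{Dim}.

\begin{proposition}\label{prpSmall}
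We have $\delta_k=0$ for $k\geq\lfloor 3d/2\rfloor-3$. In particular, $\delta_d=0$ if $d\leq 7$.
\end{proposition}
\begin{proof}
Suppose that there is a relation (\ref{eqnRel}), say with $c_1=1$. Choose $h\in R$ with $h(P_1)=1$ and $h(P_i)=0$ for $i>1$, and let $e=\deg h$. For each node $P_i$ choose $M_i\in\GL_3(\C)$ such that (\ref{eqnNode}) holds.

Let $A\subset\C$ be the ring generated by the $c_i$, the coefficients of $f$ and $h$, and the entries of all $P_i$, $M_i$ and $M_i^{-1}$. By Lemma~\ref{lemSpec} there is a homomorphism $A\to\Z_p$ with $p$ odd and $p>2e$. Replace all these data by their images. This preserves the identities (\ref{eqnRel}) and (\ref{eqnNode}) and the values $h(P_i)$. In particular, the $P_i$ are now standard nodes of $f$.

Proposition~\ref{prpFrob} gives a $g\in\F_p[x]$ with $g(P_1)\neq 0$, with $g(P_i)=0$ for $i>1$, and with $2\deg g<3d-5$. Then $\deg g\leq\lfloor 3d/2\rfloor-3\leq k$. Reducing (\ref{eqnRel}) modulo $p$ we get $0=\sum c_ig(P_i)=g(P_1)$, a contradiction.
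\end{proof}

\begin{proposition}\label{prpLarge}
Let $d\geq 8$. If $\delta_d>0$ then $s\geq 4d-4$, and in case of equality $\Sigma$ is a complete intersection of type $(1,4,d-1)$. Conversely, if $\Sigma$ is such a complete intersection then $\delta_d=1$.
\end{proposition}
\begin{proof}
Suppose that $\delta_d>0$. By (\ref{eqnSum}) the algebra $R/J$ is nonzero in some degree greater than $d$, so $b_0,\dots,b_{d+1}$ are all positive. The partial derivatives of the homogeneous equation of $X$ lie in $I_{d-1}$. Their common zero set is $\Sigma$, which misses the plane $x_0=0$. Hence $J_{i+1}$ has no common zero in $\Ps^2$ for $i\geq d-2$.

Let $j\leq d+1$ and suppose that $b_j\leq j$. Lemma~\ref{lemGrowth} gives $b_j\geq\dots\geq b_{d+1}\geq 1$, with $b_i>b_{i+1}$ for $\max(j,d-2)\leq i\leq d$. So $b_j\geq\min(4,d+2-j)$. In every case we thus have $b_j\geq\min(j+1,4,d+2-j)$. In other words, $b_0,\dots,b_{d+1}$ are bounded from below by
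\[ 1,\ 2,\ 3,\ \underbrace{4,\ \dots,\ 4}_{d-4},\ 3,\ 2,\ 1. \]
These numbers add up to $4d-4$, so $s\geq 4d-4$ by (\ref{eqnSum}).

If $s=4d-4$ then all these bounds are attained. From $h_I(1)=3$ we see that $\Sigma$ lies in a plane, and from $h_I(4)=14<15$ that it lies on a quartic curve in this plane. A general linear combination of the partial derivatives vanishes on no component of this curve, because $\Sigma$ is finite. It therefore cuts out a complete intersection of type $(1,4,d-1)$. This scheme contains $\Sigma$ and has length $4d-4$, so it equals $\Sigma$.

Conversely, for a complete intersection of this type we have
\[ \sum_j b_jz^j=(1+z+z^2+z^3)(1+z+\dots+z^{d-2}). \]
This polynomial is monic of degree $d+1$, so $\delta_d=1$ by (\ref{eqnSum}).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmMain} and~\ref{thmBorder}]
For a plane there is nothing to prove, so let $d\geq 2$. Under the hypothesis of Theorem~\ref{thmMain} we have $\delta_d=0$, by Proposition~\ref{prpSmall} if $d\leq 7$ and by Proposition~\ref{prpLarge} if $d\geq 8$. By Section~\ref{secDef} the deformation space is then smooth of the expected dimension.

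In the situation of Theorem~\ref{thmBorder}, the dimension of the tangent space exceeds the expected one by $\delta_d$. By Proposition~\ref{prpLarge} this number is positive if and only if $\Sigma$ is a complete intersection of type $(1,4,d-1)$.
\end{proof}

We close with the surfaces from \cite{Klo} which show that Theorem~\ref{thmMain} cannot be improved for any $d\geq 8$.

\begin{example}
Let $X=V(x_0f_1+f_2^2f_3)$, where $f_1\in S_{d-1}$, $f_2\in R_4$ and $f_3\in R_{d-8}$ are general. By Bertini's theorem $X$ is smooth away from the plane $x_0=0$. Its singular points in this plane are the $4d-4$ points where $f_1=f_2=0$. At each of them $f_3\neq 0$ and $x_0,f_1,f_2$ give local coordinates, so each is a node. By Theorem~\ref{thmBorder} the tangent space to the deformation space of $X$ is larger than expected.
\end{example}

\end{document}
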